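\documentclass[reqno]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[normalem]{ulem}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\frC}{\mathfrak C}
\newcommand{\frS}{\mathfrak S}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\renewcommand{\d}{\mathrm d}
\renewcommand{\aa}{{\boldsymbol a}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\yy}{{\boldsymbol y}}
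\newcommand{\ff}{{\boldsymbol f}}
\newcommand{\ttheta}{{\boldsymbol\theta}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cut}{Cut}

\begin{document}
\title{Curvature and non-closability of the Wasserstein energy\\ for the entropic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a closed Riemannian manifold $M$, we ask whether the energy obtained by integrating the squared Wasserstein gradient against Sturm's entropic measure is closable, as it is on the circle. We prove that it is not, at any temperature, as soon as the Ma--Trudinger--Wang tensor of $M$ takes one positive value. This covers the round spheres of dimension at least two, every metric with a positively curved tangent plane, and hyperbolic manifolds of large diameter. The obstruction is produced by curvature: with positive probability, a sample of the entropic measure puts mass on a smooth arc taken from a finite dimensional family. We also prove Sturm's conjecture that every closed manifold is conjugation regular. Both questions come from the construction of the Wasserstein diffusion in higher dimension.
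\end{abstract}

\section{Introduction}

We study energies of functions of a probability measure. Let $M$ be a smooth, closed, connected Riemannian manifold of dimension $d$, and let $\P$ be a finite Borel measure on the space $\cP(M)$ of probability measures on $M$. A \emph{cylinder function} has the form $F(\mu)=\Phi(\int V_1\,\d\mu,\dots,\int V_k\,\d\mu)$, with $\Phi,V_1,\dots,V_k$ of class $C^1$. Writing $\|\nabla_W F\|(\mu)$ for the $L^2(\mu)$ norm of the vector field $\sum_i\partial_i\Phi\,\nabla V_i$, we set
\begin{equation}\label{eq:energy}
\cE^0(F)=\frac12\int_{\cP(M)}\|\nabla_WF\|^2(\mu)\,\d\P(\mu).
\end{equation}
This energy is \emph{closable} if $\cE^0(F_k)\to0$ for every $\cE^0$-Cauchy sequence $(F_k)$ which tends to $0$ in $L^2(\P)$. Its closure is then the Dirichlet form of a diffusion on $\cP(M)$ whose noise is exactly the one prescribed by the Wasserstein geometry. We want to know whether this happens when $\P$ is the entropic measure $\P^\beta$.

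A finite dimensional example shows what can go wrong. If a measure on $\R^2$ charges the line $\{x_2=0\}$, its Dirichlet integral is not closable, even when the measure has full support: the function $x_2$ vanishes on the line, while its gradient does not. We will find a subset of $\cP(M)$ which plays the role of this line.

\subsection{Motivations}

\paragraph{The Wasserstein diffusion}
Von Renesse and Sturm \cite{vRS} introduced the entropic measure over the interval and the circle, as a rigorous version of a Gibbs measure whose Hamiltonian is the entropy. They proved an integration by parts formula, deduced that \eqref{eq:energy} is closable, and obtained in this way the Wasserstein diffusion. Sturm \cite{St11} then defined $\P^\beta$ in any dimension, by conjugating the Dirichlet--Ferguson measure through optimal transport.

The corresponding process was constructed much later, in \cite{St24}. That construction avoids closability: it replaces $\cE^0$ by its lower semicontinuous relaxation $\cE$, which is a Dirichlet form for any $\P$ by a theorem of Fornasier, Savar\'e and Sodini \cite{FSS}. Relaxation can lower the energy, and a main result of \cite{St24} is that $\cE$ does not vanish identically on spheres and tori. To know whether the process has the intended noise, one has to decide whether $\cE=\cE^0$ on cylinder functions, that is, whether $\cE^0$ is closable. We know of no published answer in dimension $d\ge2$.

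\paragraph{Volume measures on the Wasserstein space}
Dello Schiavo \cite{DS20} lists properties that a volume measure on $\cP(M)$ should have. One of them is an integration by parts formula, which implies closability. Closable energies exist in higher dimension, for instance for the Dirichlet--Ferguson measure \cite{DS22} and, over $\R^d$, for images of Gaussian measures \cite{RW,GW}. It is therefore natural to ask whether the entropic measure belongs to this class, or is at least absolutely continuous with respect to one of its members.

\subsection{A snapshot of the results}

From now on $d\ge2$. We write $\mm$ for the normalized volume and $c=\frac12\sfd^2$ for the cost. The conjugation map $\frC$ and the entropic measure are recalled in Section~\ref{sec:prelim}. Our only assumption involves the tensor of Ma, Trudinger and Wang \cite{MTW}.

\begin{definition}\label{def:H}
For $x\in M$, $p$ in the open injectivity domain of $\exp_x$, and orthogonal vectors $\xi,\zeta\in T_xM$, let
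\[
\frS_{x,p}(\xi,\zeta)=-\frac32\,\frac{\partial^4}{\partial s^2\partial t^2}\Big|_{s=t=0}\,c\big(\exp_x(t\xi),\exp_x(p+s\zeta)\big).
\]
We say that $M$ satisfies \emph{(H)} if $\frS_{x,p}(\xi,\zeta)>0$ for at least one choice of $x,p,\xi,\zeta$.
\end{definition}

\begin{remark}
For orthonormal $\xi,\zeta$, the number $\frS_{x,0}(\xi,\zeta)$ is the sectional curvature of the plane they span \cite{Loeper}. One positively curved plane is thus enough for \emph{(H)}. By the Cartan--Hadamard theorem, \emph{(H)} holds for \emph{every} metric on a closed manifold whose universal cover is not diffeomorphic to $\R^d$, in particular on every simply connected one. It also holds for hyperbolic manifolds of large diameter, see Example~\ref{ex:hyperbolic}.
\end{remark}

We write $F_V(\mu)=\int V\,\d\mu$, and $\Gamma$ for the carr\'e du champ of the relaxed energy $\cE$. Here is our main result.

\begin{theorem}\label{thm:main}
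Assume that $M$ satisfies \emph{(H)} and let $\beta>0$. Then the energy \eqref{eq:energy} is not closable for $\P=\P^\beta$.

More precisely, there exists a compact set $K\subset\cP(M)$ with $\P^\beta(K)>0$ which has the following property. For any finite Borel measure $\P$ with $\P(K)>0$ the energy \eqref{eq:energy} is not closable, and for every $\eps>0$ there exists $V\in C^\infty(M)$ such that
\begin{equation}\label{eq:loss}
\P\big(\Gamma(F_V)<\eps^2\|\nabla_WF_V\|^2\big)>0.
\end{equation}
\end{theorem}

Two consequences are worth pointing out. First, closability cannot be restored by multiplying $\P^\beta$ by a positive density, nor by adding another measure to it. Second, on the round sphere the Wasserstein diffusion does move \cite{St24}, but its carr\'e du champ is not even comparable to $\|\nabla_W\cdot\|^2$.

The set $K$ is built from the following property of the samples.

\begin{theorem}\label{thm:arcs}
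Assume that $M$ satisfies \emph{(H)} and let $\beta>0$. There exists a Borel set of positive $\P^\beta$-measure on which every $\mu$ dominates a positive multiple of $\mathcal H^1|_B$, where $B$ is a compact subset of positive length of a smooth arc.
\end{theorem}

Our last result says that the samples never have an absolutely continuous or an atomic part. It requires no curvature assumption.

\begin{theorem}\label{thm:regular}
Let $\nu\in\cP(M)$ have an atom at $y$. There exists an open set $U$ with $\mm(U)=\nu(\{y\})$ such that the optimal map from $\mm$ to $\nu$ equals $y$ on $U$, and $\frC(\nu)(U)=0$. Consequently, $\P^\beta$-a.e.\ measure has no atom and has an $\mm$-negligible support.
\end{theorem}

In the vocabulary of \cite[Section 2.5]{St24}, every closed manifold is \emph{conjugation regular}. This is conjectured there, and proved for spheres and tori.

\begin{remark}[What is not covered]
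Theorem~\ref{thm:main} says nothing when $\frS\le0$ everywhere, for instance when $M$ is flat; Example~\ref{ex:flat} shows where the argument stops. We also do not decide whether $\cE$ is non-zero on every closed manifold.
\end{remark}

The proof of Theorem~\ref{thm:main} has some points in common with the work of Lavenant and Savar\'e \cite{LS}. They use the weights of a generic discrete measure as labels for its atoms, which turns a question about measures into one about finitely many labelled points. They compare labelled objects carried by different measures in the space $\mathrm{TL}_p$ of Garc\'ia Trillos and Slep\v cev \cite{GTS}. The outcome is that a bound in Wasserstein distance yields regularity in the space variable.

A sample $\mu$ of $\P^\beta$ has no atoms, and we put labels on the heaviest atoms of its conjugate $\frC(\mu)$. Under (H) these atoms single out an arc which $\mu$ charges. Continuity in $\mathrm{TL}_2$ forces optimal plans between nearby samples to send arc to arc. A bound on $W_2$ then becomes a $C^1$ bound on the displacement of the arc, and only finitely many normal displacements remain possible. The main difficulty is to show that the arc is not erased by the infinitely many small atoms of $\frC(\mu)$, which are dense in $M$.

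\subsection{Organization of the article}

Section~\ref{sec:prelim} collects notation, the results we quote, and three general lemmas. In Section~\ref{sec:labels} we label the heavy atoms of a Dirichlet--Ferguson sample and decouple them from the light ones. Curvature enters in Section~\ref{sec:edges}, which deals with finitely supported measures. Theorems~\ref{thm:main} and~\ref{thm:arcs} are proved in Section~\ref{sec:main}. The proof of Theorem~\ref{thm:regular}, in Section~\ref{sec:regular}, only relies on Section~\ref{sec:notations}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and basic facts on optimal transport}\label{sec:notations}

The facts on optimal transport below can be found in \cite{McCann,Villani}. The space $\cP(M)$ carries the distance $W_2$, and $|B|$ is the Lebesgue measure of $B\subset\R$. The letter $C$ denotes constants which may change from line to line.

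The cost is smooth outside the cut locus, with $\nabla_xc(x,y)=-\exp_x^{-1}y$. In general, if $s\mapsto\exp_x(sv)$ is a minimizing geodesic from $x$ to $y$, then $-v$ is a supergradient of $c(\cdot,y)$ at $x$. For a continuous function $u$ we set $u^c(x)=\min_y\,(c(x,y)-u(y))$. The functions $c(\cdot,y)$ and $u^c$ are Lipschitz and semiconcave, with constants depending only on $M$. Their gradients are therefore uniformly bounded in $BV$. If $u^c$ is differentiable at $x$, then $\exp_x(-\nabla u^c(x))$ is the only minimizer in the definition of $u^c(x)$.

For each $\nu\in\cP(M)$ there is a pair of \emph{potentials} $\phi=\psi^c$, $\psi=\phi^c$ such that $S=\exp(-\nabla\phi)$ pushes $\mm$ onto $\nu$. The pair is unique up to an additive constant. Modulo this constant, it depends continuously on $\nu$ in the uniform norm. The function $\psi$ attains the maximum in
\begin{equation}\label{eq:duality}
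\mathcal T(\nu):=\frac12W_2(\mm,\nu)^2=\max_u\Big(\int u^c\,\d\mm+\int u\,\d\nu\Big).
\end{equation}
The \emph{conjugate} of $\nu$ is $\frC(\nu)=T_\sharp\mm$, where $T=\exp(-\nabla\psi)$. Thus
\begin{equation}\label{eq:T}
T(y)\text{ is the only minimizer of }c(\cdot,y)-\phi,\qquad\text{for }\mm\text{-a.e. }y.
\end{equation}
The map $\frC$ is a continuous involution of $\cP(M)$ \cite[Section 2.2]{St24}.

The \emph{Dirichlet--Ferguson measure} $\Q^\beta$ is the law of
\begin{equation}\label{eq:stick}
\sum_{k\ge1}s_k\delta_{y'_k},\qquad s_k=B_k\prod_{i<k}(1-B_i),
\end{equation}
where the $B_k$ have law $\mathrm{Beta}(1,\beta)$, the $y_k'$ have law $\mm$, and all these variables are independent \cite{Seth}. The \emph{entropic measure} is $\P^\beta=\frC_\sharp\Q^\beta$.

We use the following result from \cite{FSS}; see also \cite[Theorem 1.3]{St24} for $\P=\P^\beta$.

\begin{theorem}\label{thm:FSS}
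For any finite Borel measure $\P$ on $\cP(M)$, the relaxation $\cE$ of $\cE^0$ in $L^2(\P)$ is a strongly local Dirichlet form with a carr\'e du champ $\Gamma$, normalized by $\cE(F)=\frac12\int\Gamma(F)\,\d\P$. Every Lipschitz function $F$ belongs to its domain and satisfies $\Gamma(F)\le\Lip(F)^2$. For Lipschitz $F,G$ we have $\Gamma(F)=\Gamma(G)$ a.e.\ on $\{F=G\}$.
\end{theorem}

\subsection{Preliminary technical results}

We begin with a criterion for non-closability. It is the usual locality argument for minimal weak gradients, see e.g.\ \cite{AGS}. For $K\subset\cP(M)$ and $\mu\in K$ we write
\[
|D_KF|(\mu)=\limsup_{K\ni\mu'\to\mu}\frac{|F(\mu')-F(\mu)|}{W_2(\mu,\mu')},
\]
with value $0$ if $\mu$ is isolated in $K$.

\begin{lemma}\label{lm:criterion}
Let $K\subset\cP(M)$ be compact. Assume that for every $\mu\in K$ and $\eps>0$ there exists $V\in C^\infty(M)$ with
\begin{equation}\label{eq:thin}
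|D_KF_V|(\mu)<\eps\|\nabla V\|_{L^2(\mu)}.
\end{equation}
If $\P(K)>0$, then for every $\eps>0$ some $V\in C^\infty(M)$ satisfies \eqref{eq:loss}, and $\cE^0$ is not closable.
\end{lemma}

\begin{proof}
Since $\Lip(F_V)\le\|\nabla V\|_\infty$, both sides of \eqref{eq:thin} are continuous in $V$ for the $C^1$ norm. We can thus take $V$ in a fixed countable set. For such a $V$ and rational $L,r>0$, consider the set of $\mu\in K$ such that $L<\eps\|\nabla V\|_{L^2(\mu)}$ and
\[
|F_V(\mu')-F_V(\mu)|\le L\,W_2(\mu,\mu')\qquad\text{whenever }\mu'\in K,\ W_2(\mu,\mu')<r.
\]
These countably many Borel sets cover $K$. One of them therefore contains a Borel set $K'$ of positive measure and diameter less than $r$. The restriction of $F_V$ to $K'$ is $L$-Lipschitz, so it has an $L$-Lipschitz extension to $\cP(M)$. Theorem~\ref{thm:FSS} gives $\Gamma(F_V)\le L^2$ a.e.\ on $K'$, whence \eqref{eq:loss}.

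If $\cE^0$ were closable, it would agree with $\cE$ on the algebra of cylinder functions. For $F,G$ in this algebra, the quantity $2\cE(F,FG)-\cE(F^2,G)$ would then equal both $\int G\,\Gamma(F)\,\d\P$ and $\int G\|\nabla_WF\|^2\,\d\P$. Cylinder functions are dense in $C(\cP(M))$, so we would have $\Gamma(F)=\|\nabla_WF\|^2$ a.e. This contradicts \eqref{eq:loss} with $\eps=1$.
\end{proof}

The next lemma says that a measurable labelling of the mass is almost respected by optimal plans.

\begin{lemma}\label{lm:TL}
Let $\cG\subset\cP(M)$ be a Borel set with $\P(\cG)>0$, and let $\ff:M\times\cG\to\{0,1\}$ be Borel. There exists a compact set $K\subset\cG$ with $\P(K)>0$ such that, if $\mu_k\to\mu$ in $K$ and $\eta_k$ is an optimal plan from $\mu$ to $\mu_k$, then
\[
\eta_k\big(\{(x,x'):\ff(x,\mu)\ne\ff(x',\mu_k)\}\big)\to0.
\]
\end{lemma}

\begin{proof}
The space $\mathrm{TL}_2(M;\R)$ consists of the pairs $(\mu,f)$ with $f\in L^2(\mu)$, and its distance is the $W_2$ distance between the measures $(\mathrm{id},f)_\sharp\mu$. The map $\mu\mapsto(\mu,\ff(\cdot,\mu))$ is Borel with values in this separable space, because $\mu\mapsto\int H(x,\ff(x,\mu))\,\d\mu(x)$ is Borel for every bounded continuous $H$. By Lusin's theorem it is continuous on a compact set $K$ of positive measure. Finally, convergence in $\mathrm{TL}_2$ implies $\int|\ff(x,\mu)-\ff(x',\mu_k)|^2\,\d\eta_k\to0$, see \cite[Proposition 3.12]{GTS} or \cite[Proposition 3.9]{LS}.
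\end{proof}

We also need to control a measure by its potential. Estimates of this kind are familiar in the stability theory of optimal transport, see e.g.\ \cite{DM}. We prove the version that we use.

\begin{lemma}\label{lm:monotone}
There is $C=C(M)$ such that, if $(\phi,\psi)$ and $(\tilde\phi,\tilde\psi)$ are potentials of $\nu$ and $\tilde\nu$, then
\[
W_1(\nu,\tilde\nu)^2\le C\int(\psi-\tilde\psi)\,\d(\nu-\tilde\nu).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be $1$-Lipschitz with $\int\chi\,\d(\tilde\nu-\nu)=W_1(\nu,\tilde\nu)$. For $t\ge0$ set $u_t=(\psi+t\chi)^c$ and $S_t=\exp(-\nabla u_t)$. The function $t\mapsto u_t(x)$ is Lipschitz. Its derivative is $-\chi(S_t(x))$ whenever $u_t$ is differentiable at $x$, since the minimizer is then unique. Hence
\begin{equation}\label{eq:ut}
u_t-u_0=-\int_0^t\chi\circ S_s\,\d s\qquad\mm\text{-a.e.}
\end{equation}
The map $(x,v)\mapsto\chi(\exp_x(-v))$ is Lipschitz on bounded subsets of $TM$, and $\nabla u_s$ is bounded in $BV\cap L^\infty$. So the total variation of $\chi\circ S_s$ is at most $C$. From \eqref{eq:ut} we get $\int|\nabla u_t-\nabla u_0|\,\d\mm\le Ct$, and therefore $\int|\chi\circ S_t-\chi\circ S_0|\,\d\mm\le Ct$. Inserting this bound in \eqref{eq:ut},
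\[
\int u_t\,\d\mm\ge\int\phi\,\d\mm-t\int\chi\,\d\nu-Ct^2.
\]
We now use $\psi+t\chi$ as a competitor in \eqref{eq:duality} for $\tilde\nu$, and $\tilde\psi$ as a competitor for $\nu$:
\[
\mathcal T(\tilde\nu)\ge\mathcal T(\nu)+\int\psi\,\d(\tilde\nu-\nu)+tW_1(\nu,\tilde\nu)-Ct^2,
\qquad
\mathcal T(\nu)\ge\mathcal T(\tilde\nu)+\int\tilde\psi\,\d(\nu-\tilde\nu).
\]
It remains to add the two inequalities and to optimize in $t$.
\end{proof}

\section{Labelled discrete measures}\label{sec:labels}

We first describe finitely supported measures through their potentials. Let $\theta=(\yy,\bb)$ consist of distinct \emph{sites} $y_1,\dots,y_n\in M$ and of \emph{heights} $b_1,\dots,b_n\in\R$ with $\sum_jb_j=0$. We set
\[
\phi_\theta=\min_{j\le n}\big(c(\cdot,y_j)-b_j\big).
\]
The $j$-th \emph{cell} is the closed set where the index $j$ attains the minimum, and $a_j(\theta)$ is its volume. We denote by $\cZ_n$ the set of $\theta$ for which all $a_j(\theta)$ are positive. It carries the measure $\d\theta$, the product of $\mm^{\otimes n}$ and of the Lebesgue measure in $\bb$. We write $\Delta_n$ for the open simplex of positive weights with sum $1$.

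\begin{lemma}\label{lm:homeo}
The set $\cZ_n$ is open, and $\theta\mapsto(\yy,\aa(\theta))$ is a homeomorphism from $\cZ_n$ onto the set of pairs $(\yy,\aa)$ with distinct sites and $\aa\in\Delta_n$. Its inverse is given by $b_j=\psi(y_j)$, where $(\phi,\psi)$ are the potentials of $\sum_ja_j\delta_{y_j}$ normalized by $\sum_j\psi(y_j)=0$.
\end{lemma}

\begin{proof}
Outside a closed negligible set, the functions $c(\cdot,y_j)$ are smooth and have pairwise distinct gradients. Two cells thus meet in a negligible set, and $\aa(\theta)$ is continuous by dominated convergence. Moreover $\exp(-\nabla\phi_\theta)$ pushes $\mm$ onto $\sum_ja_j(\theta)\delta_{y_j}$, and $\phi_\theta^c(y_j)=b_j$ because the $j$-th cell is not empty.

Conversely, the potentials of $\sum_ja_j\delta_{y_j}$ satisfy $\phi=\min_j(c(\cdot,y_j)-\psi(y_j))$ almost everywhere, hence everywhere. This gives the inverse map, which is continuous since potentials depend continuously on the measure.
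\end{proof}

Following \cite[Definition 4.1]{LS}, we call $\aa\in\Delta_n$ \emph{generic} if its subset sums are pairwise distinct. Generic weights are dense \cite[Proposition 4.2]{LS}, and they identify the atoms which carry them. This identification survives when a small amount of arbitrary mass is added.

\begin{proposition}\label{prop:labels}
Let $\Theta\subset\cZ_n$ be open and non-empty. There exist a Borel set $\cD\subset\cP(M)$, a Borel map $\ttheta:\cD\to\Theta$, non-empty open sets $A\subset\Delta_n$ and $Y\subset M^n$, and $\tau_0\in(0,\frac12)$ with the following properties.
\begin{enumerate}
\item If $\nu\in\cD$ and $\ttheta(\nu)=(\yy,\bb)$, the potentials of $\nu$ can be normalized so that $\psi(y_j)=b_j$ for all $j$.
\item If $\aa\in A$, $\yy\in Y$, $\tau\in(0,\tau_0)$ and $\nu'\in\cP(M)$, then
\begin{equation}\label{eq:nu}
\nu=(1-\tau)\sum_{j=1}^na_j\delta_{y_j}+\tau\nu'
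\end{equation}
belongs to $\cD$, and the sites of $\ttheta(\nu)$ are $y_1,\dots,y_n$, in this order.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:homeo} there exists $\bar\theta=(\bar\yy,\bar\bb)\in\Theta$ with generic weights $\bar\aa$. Let $\pi(j)$ be the rank of $\bar a_j$ when these weights are sorted in decreasing order. Consider the measures $\nu$ whose $n$ heaviest atoms have distinct weights and are strictly heavier than all the others. For such a $\nu$, let $y_j$ be the position of the atom of rank $\pi(j)$, and let $b_j=\psi(y_j)$, normalized by $\sum_jb_j=0$. This defines a Borel map $\ttheta$ on a Borel set, and we put $\cD=\ttheta^{-1}(\Theta)$.

Suppose that $(\aa,\yy,\tau)$ is close to $(\bar\aa,\bar\yy,0)$. Then $y_j$ is the atom of rank $\pi(j)$ of the measure \eqref{eq:nu}. This measure is close to $\sum_j\bar a_j\delta_{\bar y_j}$, uniformly in $\nu'$. By continuity of the potentials $\ttheta(\nu)$ is close to $\bar\theta$, so it lies in $\Theta$.
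\end{proof}

On $\cD$ we always normalize the potentials as in the first point. In particular,
\begin{equation}\label{eq:below}
\phi\le\phi_{\ttheta(\nu)}.
\end{equation}

For $\tau\in(0,\tau_0)$ we now take \eqref{eq:nu} at random. Under the probability $\mathbf P_\tau$, the weights $\aa$ are uniform in $A$, the sites $\yy$ are uniform in $Y$, and $\nu'$ is given by \eqref{eq:stick} with data $\omega=(s_k,y_k')_{k\ge1}$. The three variables $\aa,\yy,\omega$ are independent. The heights in $\ttheta(\nu)$ depend on $\omega$, but for upper bounds we can argue as if they did not.

\begin{proposition}\label{prop:decoupling}
Assume in addition that $\Theta$ is relatively compact in $\cZ_n$.
\begin{enumerate}
\item If a Borel set $\cD'$ satisfies $\mathbf P_\tau(\nu\in\cD')>0$ for all small $\tau$, then $\Q^\beta(\cD')>0$.
\item There exists $C$, independent of $\tau$, such that for every Borel function $H\ge0$,
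\[
\mathbf E_\tau\big[H(\ttheta(\nu),\omega)\big]\le C\int_\Theta\mathbf E\big[H(\theta,\omega)\big]\,\d\theta .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Isolate the first $n$ terms of \eqref{eq:stick}. This writes a sample of $\Q^\beta$ in the form \eqref{eq:nu}, where $(\tau,\aa)$, $\yy$ and $\nu'$ are independent, $(\tau,\aa)$ has a positive density on $(0,1)\times\Delta_n$, $\yy$ has law $\mm^{\otimes n}$, and $\nu'$ has law $\Q^\beta$. The first point follows from Fubini's theorem.

For the second point, fix $\tau,\yy,\omega$, and let $\bb,\tilde\bb$ be the heights associated with $\aa,\tilde\aa\in A$. By relative compactness of $\Theta$, the sites are at mutual distance at least some $\rho>0$. Testing with a $1$-Lipschitz function which takes the values $\pm\rho/2$ at the sites gives $W_1(\nu,\tilde\nu)\ge\frac\rho4|\aa-\tilde\aa|$. On the other hand
\[
\int(\psi-\tilde\psi)\,\d(\nu-\tilde\nu)=(1-\tau)\,(\bb-\tilde\bb)\cdot(\aa-\tilde\aa).
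\]
Lemma~\ref{lm:monotone} yields $|\aa-\tilde\aa|\le C|\bb-\tilde\bb|$. Both $\aa$ and $\bb$ vary in affine spaces of dimension $n-1$. Conditionally on $(\yy,\omega)$, the law of $\bb$ therefore has a density bounded by a constant independent of $\tau,\yy,\omega$. We conclude by integrating in $\yy$ and $\omega$.
\end{proof}

\section{Conjugates of discrete measures}\label{sec:edges}

An \emph{edge} is a curve along which $d$ cells meet. We show that under (H) the conjugate of a finitely supported measure can charge an edge, in a way which is stable under perturbations. The link between the sign of $\frS$ and the contact sets of $c$-concave functions goes back to Loeper \cite{Loeper}. A first instance of the phenomenon appears in \cite{St11}: on the sphere, the conjugate of the uniform measure on the two poles is the uniform measure on the equator.

\begin{proposition}\label{prop:edge}
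Assume \emph{(H)}. There exist $n\ge d$, a non-empty open set $\Theta\subset\cZ_n$, a chart of $M$ with coordinates $(t,z)\in\R\times\R^{d-1}$, a compact interval $I$ of positive length, and $\kappa>0$, together with arcs
\[
\gamma_\theta(t)=(t,g_\theta(t)),\qquad t\in I,\ \theta\in\Theta,
\]
depending smoothly on $(\theta,t)$, such that the following holds for every $\theta=(\yy,\bb)\in\Theta$.
\begin{enumerate}
\item The arc $\gamma_\theta$ avoids $\Cut(y_1)$, and $\phi_\theta=c(\cdot,y_1)-b_1$ along it.
\item For every compact $B\subset I$, the set of $y\in M$ such that $c(\cdot,y)-\phi_\theta$ attains its minimum on $\gamma_\theta(B)$ has $\mm$-measure at least $\kappa|B|$.
\end{enumerate}
\end{proposition}

\begin{proof}
\uline{The first $d$ sites}. Take $x_0,p_0,\xi,\zeta$ with $\frS_{x_0,p_0}(\xi,\zeta)>0$. Let $y_0=\exp_{x_0}p_0$ and
\[
\mathcal A(p)=\nabla^2_xc(x_0,\exp_{x_0}p)(\xi,\xi),
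\]
so that $D^2\mathcal A(p_0)(\zeta,\zeta)<0$. Perturbing the $d$-tuple $(\zeta,-\zeta,0,\dots,0)$, we find affinely independent vectors $q_1,\dots,q_d\in\xi^\perp$ with $\sum_jq_j=0$ and $\sum_jD^2\mathcal A(p_0)(q_j,q_j)<0$. For small $s>0$, the vectors $p_j=p_0+sq_j$ lie in the injectivity domain and satisfy
\begin{equation}\label{eq:concave}
p_0=\frac1d\sum_{j=1}^dp_j,\qquad \mathcal A(p_0)>\frac1d\sum_{j=1}^d\mathcal A(p_j).
\end{equation}
Set $y_j^*=\exp_{x_0}p_j$ and $b_j^*=c(x_0,y_j^*)$. We abbreviate $c_j=c(\cdot,y_j)-b_j$ and $c_j^*=c(\cdot,y_j^*)-b_j^*$. Adding the same constant to all heights changes nothing below, so we only impose $\sum_jb_j=0$ at the end.

At $x_0$, the gradients of the functions $z_j=c_j^*-c_d^*$, $j<d$, form a basis of $\xi^\perp$. We complete these functions into a chart $(t,z)$ centered at $x_0$ in which $\partial_t=\xi$ at $x_0$, and we write $Q_r=\{|t|\le r,\ |z|\le r\}$. Let $\vartheta=(y_j,b_j)_{j\le d}$ be close to $\vartheta^*=(y_j^*,b_j^*)_{j\le d}$. By the implicit function theorem, near $x_0$ the set $\{c_1=\dots=c_d\}$ is an arc $\gamma(t)=(t,g(t))$ which depends smoothly on $\vartheta$, with $g=0$ for $\vartheta=\vartheta^*$.

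\uline{Local minimality}. Let $\lambda$ range over vectors with $\sum_{j\le d}\lambda_j=1$ close to $\lambda^*=(\frac1d,\dots,\frac1d)$, and define
\[
\Upsilon(t,\lambda)=\exp_{\gamma(t)}\Big(\sum_{j=1}^d\lambda_j\exp^{-1}_{\gamma(t)}y_j\Big).
\]
For $t_0$ close to $0$ and $y=\Upsilon(t_0,\lambda)$, the function
\[
L=c(\cdot,y)-\sum_{j=1}^d\lambda_jc_j
\]
is smooth near $x_0$ and has a critical point at $\gamma(t_0)$. When $(\vartheta,t_0,\lambda)=(\vartheta^*,0,\lambda^*)$ we have $y=y_0$, and \eqref{eq:concave} gives $(L\circ\gamma)''(0)>0$. Furthermore, the map $z\mapsto((c_j-c_d)(t,z))_{j<d}$ is $C^1$-close to the identity.

Hence there are $r_0,\alpha>0$ such that, for all $(\vartheta,t_0,\lambda)$ near $(\vartheta^*,0,\lambda^*)$, the function $L$ is bounded in $C^2(Q_{r_0})$ and
\[
(L\circ\gamma)''\ge\alpha\ \text{ on }[-r_0,r_0],\qquad
\sum_{j=1}^d\lambda_jc_j-\min_{j\le d}c_j\ge\alpha|z-g(t)|\ \text{ on }Q_{r_0}.
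\]
If $r\le r_0$ and $\gamma(t_0)\in Q_r$, then $|\partial_zL|\le Cr$ on $Q_r$. We fix $r$ with $Cr\le\alpha$, and restrict the parameters so that $|t_0|\le r$ and $|g|\le r$. For every $x=(t,z)\in Q_r$ we obtain
\begin{equation}\label{eq:local}
c(x,y)-\min_{j\le d}c_j(x)\ge L(x)+\alpha|z-g(t)|\ge L(\gamma(t))\ge L(\gamma(t_0)),
\end{equation}
with equality at $x=\gamma(t_0)$.

\uline{The other sites}. If $x\ne x_0$, the point $y_0$ does not minimize $c(x,\cdot)-c(x_0,\cdot)$. Otherwise, every supergradient of $c(x,\cdot)$ at $y_0$ would equal $\nabla_yc(x_0,y_0)=-\exp^{-1}_{y_0}x_0$, which forces $x=x_0$. We can therefore choose a point $y^*$ and a number $b^*$, slightly smaller than $c(x_0,y^*)$, such that $c^*=c(\cdot,y^*)-b^*$ satisfies
\[
c^*(x_0)>0,\qquad c(x,y_0)-c^*(x)>c(x_0,y_0).
\]
These conditions are open in $(x,y^*,b^*)$. By compactness, finitely many pairs $(y_j^*,b_j^*)$, $d<j\le n$, serve all the points $x$ outside the interior of $Q_r$, and the $n$ sites can be taken distinct. The function $\phi^*=\min_{j\le n}c_j^*$ vanishes at $x_0$, where only the first $d$ indices attain the minimum, and
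\begin{equation}\label{eq:global}
c(\cdot,y_0)-\phi^*>c(x_0,y_0)-\phi^*(x_0)\qquad\text{outside the interior of }Q_r.
\end{equation}
The first $d$ cells have interior points near $x_0$, as one sees in the coordinates $(t,z)$. We discard the indices whose cell is negligible. This does not change $\phi^*$, since the remaining closed cells still cover $M$. After normalizing the heights we get a point $\theta^*\in\cZ_n$.

Let $(\theta,t_0,\lambda)$ be close to $(\theta^*,0,\lambda^*)$, and write $\gamma_\theta$ and $\Upsilon_\theta$ for the objects built from the first $d$ sites and heights of $\theta$. We have $\phi_\theta\le\min_{j\le d}c_j$, with equality at $\gamma_\theta(t_0)$. This proves the first point of the statement. By \eqref{eq:local}, and because the strict inequality \eqref{eq:global} is stable,
\begin{equation}\label{eq:minimizer}
\gamma_\theta(t_0)\text{ minimizes }c(\cdot,\Upsilon_\theta(t_0,\lambda))-\phi_\theta\text{ over }M.
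\end{equation}

\uline{The mass of the edge}. We claim that the differential of $\Upsilon=\Upsilon_{\theta^*}$ at $(0,\lambda^*)$ is invertible. With $\gamma=\gamma_{\theta^*}$, let
\[
G(t,y)=\partial_t\big[c(\gamma(t),y)-c(\gamma(t),y_1^*)\big].
\]
The functions $c_1^*,\dots,c_d^*$ agree along $\gamma$. The properties of $L$ thus read $G(t,\Upsilon(t,\lambda))=0$ and $\partial_tG(0,y_0)>0$. If $\d\Upsilon(\dot t,\dot\lambda)=0$, differentiating this identity gives $\dot t=0$. Then $\sum_j\dot\lambda_jp_j=0$ and $\sum_j\dot\lambda_j=0$, so $\dot\lambda=0$ by affine independence. The claim follows, since $(t,\lambda)$ ranges over a space of dimension $d$.

Consequently there are a compact interval $I$ around $0$, a closed ball $\Lambda$ around $\lambda^*$ and a neighborhood $\Theta$ of $\theta^*$ on which \eqref{eq:minimizer} holds, and such that each $\Upsilon_\theta$ is injective on $I\times\Lambda$ with Jacobian uniformly bounded from below. The set in the second point contains $\Upsilon_\theta(B\times\Lambda)$, whose measure is at least $\kappa|B|$ for a suitable $\kappa>0$.
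\end{proof}

Different parameters may produce the same arc. The following application of the constant rank argument removes this redundancy.

\begin{lemma}\label{lm:finite}
We can replace $\Theta$ by a non-empty, relatively compact open subset so that, for some $C_0\ge1$,
\begin{equation}\label{eq:bernstein}
\|g_{\theta'}-g_\theta\|_{C^1(I)}\le C_0\|g_{\theta'}-g_\theta\|_\infty\qquad\text{for all }\theta,\theta'\in\Theta,
\end{equation}
and so that each $\theta\in\Theta$ has a finite dimensional space $E_\theta\subset C^1(I;\R^{d-1})$ with the following property. If $\theta_k\in\Theta$, $0<h_k\to0$ and $\|g_{\theta_k}-g_\theta\|_\infty=O(h_k)$, then a subsequence of $(g_{\theta_k}-g_\theta)/h_k$ converges uniformly to an element of $E_\theta$.
\end{lemma}

\begin{proof}
The map $\boldsymbol g:\theta\mapsto g_\theta$ is smooth with values in $C^1(I;\R^{d-1})$. Choose $\theta_0$ where the rank $N$ of its differential is maximal. Choose $N$ linear forms, each evaluating one component at one point of $I$, which together define an isomorphism $\ell$ from the range of $\d\boldsymbol g(\theta_0)$ onto $\R^N$.

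The map $\sigma=\ell\circ\boldsymbol g$ is a submersion near $\theta_0$, so it is part of a coordinate system on a cube around $\theta_0$. There we have $\ker\d\boldsymbol g\subset\ker\d\sigma$, and the two kernels coincide by maximality of $N$. Hence $g_\theta=\tilde{\boldsymbol g}(\sigma(\theta))$ for a smooth map $\tilde{\boldsymbol g}$. On a smaller cube,
\[
\|g_{\theta'}-g_\theta\|_{C^1(I)}\le C|\sigma(\theta')-\sigma(\theta)|\le C_0\|g_{\theta'}-g_\theta\|_\infty .
\]
Let $E_\theta$ be the range of $\d\tilde{\boldsymbol g}(\sigma(\theta))$. For sequences as in the statement, the vectors $(\sigma(\theta_k)-\sigma(\theta))/h_k$ are bounded, and it suffices to extract a subsequence along which they converge.
\end{proof}

We close the section with two examples on the role of (H).

\begin{example}\label{ex:hyperbolic}
Every closed hyperbolic manifold whose diameter exceeds a universal constant satisfies \emph{(H)}. Let $\xi,\zeta$ be orthonormal and let $p=u\xi+v\zeta$ lie in the injectivity domain, with $r=|p|$. Then
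\[
\nabla_x^2c(x,\exp_xp)(\xi,\xi)=1+(r\coth r-1)\frac{v^2}{r^2}.
\]
As $r\to+\infty$, the second derivative of this expression in $v$ is $u^2(2u^2-v^2)r^{-5}+O(r^{-2})$. For $v=2u$ it equals $-\frac2{25r}+O(r^{-2})$, which is negative for large $r$. Any non-zero $p$ has the form $u(\xi+2\zeta)$ for a suitable orthonormal pair.
\end{example}

\begin{example}\label{ex:flat}
Proposition~\ref{prop:edge} fails on a flat torus. After lifting to $\R^d$, the cells are bounded polytopes, and $x\mapsto\frac12|x-y|^2-\phi_\theta(x)$ is affine on each of them. Its minimum is attained at a vertex, so the conjugate of a finitely supported measure is finitely supported.
\end{example}

\section{Arcs in the samples and non-closability}\label{sec:main}

Throughout this section we assume (H). We take $\Theta$ from Proposition~\ref{prop:edge}, reduced as in Lemma~\ref{lm:finite}, and we apply Propositions~\ref{prop:labels} and~\ref{prop:decoupling} to it. Thanks to the reduction, the arcs stay in a compact part of the chart, and both $\gamma_\theta$ and $\phi_\theta\circ\gamma_\theta$ are bounded in $C^2(I)$ uniformly in $\theta$.

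\subsection{The effect of the small atoms}

For $\nu\in\cD$ with potential $\phi$ and parameter $\theta=\ttheta(\nu)$, the part of the edge erased by the small atoms is
\[
O(\nu)=\{t\in I:\phi(\gamma_\theta(t))<\phi_\theta(\gamma_\theta(t))\}.
\]
This set is open in $I$, and $\nu\mapsto|O(\nu)|$ is Borel. The cells of the small atoms have total volume $\tau$. That alone does not bound $|O(\nu)|$, since a thin cell could cover the whole edge. To exclude this we use that the positions of the atoms are random and that their weights decay exponentially.

\begin{proposition}\label{prop:erosion}
There exists $C$ such that $\mathbf E_\tau|O(\nu)|\le C\tau^{1/(3d)}$ for all $\tau\in(0,\tau_0)$.
\end{proposition}

\begin{proof}
\uline{Each atom erases a thin level band}. Define $\phi^{(0)}=\phi_\theta$ and
\[
\phi^{(k)}=\min\big(\phi^{(k-1)},\,c(\cdot,y_k')-\psi(y_k')\big),\qquad R_k=\sum_{i\ge k}s_i .
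\]
We have $\phi\le\phi^{(k-1)}$, with equality at every $x$ for which $S(x)$ is one of $y_1,\dots,y_n,y'_1,\dots,y'_{k-1}$. Thus $\mm(\phi<\phi^{(k-1)})\le\tau R_k$. Both functions are uniformly Lipschitz. If their difference equals $\delta$ at some point, it is positive on a ball of volume at least $\delta^d/C$. It follows that
\begin{equation}\label{eq:deltak}
0\le\phi^{(k-1)}-\phi\le\delta_k:=C(\tau R_k)^{1/d},
\end{equation}
and in particular $\phi^{(k)}\to\phi$.

Let $t\in O(\nu)$ and $x=\gamma_\theta(t)$. Let $k\ge1$ be the first index with $\phi^{(k)}(x)<\phi_\theta(x)$. Then $\phi^{(k-1)}(x)=\phi_\theta(x)$ and $\phi^{(k)}(x)=c(x,y_k')-\psi(y_k')$, and by \eqref{eq:deltak} these two numbers differ by at most $\delta_k$. Setting
\[
f_{\theta,y}(t)=c(\gamma_\theta(t),y)-\phi_\theta(\gamma_\theta(t)),
\]
we have shown that
\begin{equation}\label{eq:bands}
O(\nu)\subset\bigcup_{k\ge1}\big\{t\in I:|f_{\theta,y_k'}(t)-\psi(y_k')|\le\delta_k\big\}.
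\end{equation}

\uline{The length of a level band}. The functions $f=f_{\theta,y}$ are uniformly Lipschitz and semiconcave on $I$. Hence $f'$ is bounded and has bounded variation, uniformly in $(\theta,y)$. Given $b\in\R$ and $\delta>0$, let $\tilde f=\max(-\delta,\min(\delta,f-b))$. An integration by parts gives
\[
\int_{\{|f-b|\le\delta\}}|f'|^2\,\d t=\int_I\tilde f'f'\,\d t\le\delta\big(2\|f'\|_\infty+\mathrm{Var}(f')\big)\le C\delta .
\]
Distinguishing whether $|f'|$ exceeds $\delta^{1/3}$ or not, we get, for every level $b$,
\begin{equation}\label{eq:band}
\big|\{|f_{\theta,y}-b|\le\delta\}\big|\le H(\theta,y,\delta):=C\delta^{1/3}+\big|\{|f_{\theta,y}'|\le\delta^{1/3}\}\big|.
\end{equation}

Now fix $\theta$ and $t$. For $y\notin\Cut(\gamma_\theta(t))$,
\[
f'_{\theta,y}(t)=-\big\langle\exp^{-1}_{\gamma_\theta(t)}y,\gamma_\theta'(t)\big\rangle-(\phi_\theta\circ\gamma_\theta)'(t).
\]
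The speed $|\gamma'_\theta|$ is bounded from below. So, up to a negligible set, the points $y$ with $|f'_{\theta,y}(t)|\le\delta^{1/3}$ lie in the exponential image of a slab of width $C\delta^{1/3}$, intersected with the ball of radius $\operatorname{diam}M$. This image has volume at most $C\delta^{1/3}$. Integrating in $t$,
\begin{equation}\label{eq:average}
\int_MH(\theta,y,\delta)\,\d\mm(y)\le C\delta^{1/3}\qquad\text{for all }\theta\in\Theta,\ \delta>0.
\end{equation}

\uline{Summation}. The bound \eqref{eq:band} does not depend on the level, so the unknown values $\psi(y_k')$ disappear from \eqref{eq:bands}. We apply Proposition~\ref{prop:decoupling}, and then \eqref{eq:average} together with the independence of $y_k'$ and $R_k$:
\[
\mathbf E_\tau|O(\nu)|\le C\sum_{k\ge1}\int_\Theta\mathbf E\big[H(\theta,y_k',\delta_k)\big]\,\d\theta
\le C\tau^{1/(3d)}\sum_{k\ge1}\mathbf E\big[R_k^{1/(3d)}\big].
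\]
Since $\mathbf E[R_k]=(\beta/(1+\beta))^{k-1}$, the last series converges by Jensen's inequality.
\end{proof}

Let $l=\min(|I|,1/(2C_0))$, with $C_0$ as in \eqref{eq:bernstein}, and define the Borel set
\[
\cG=\big\{\frC(\nu):\nu\in\cD,\ |O(\nu)|\le l/2\big\}.
\]
For $\mu\in\cG$ we write $\theta(\mu)=\ttheta(\frC(\mu))$ and $\Sigma(\mu)=\gamma_{\theta(\mu)}(I)$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:arcs}}]
By Proposition~\ref{prop:erosion} and Markov's inequality, $\mathbf P_\tau(|O(\nu)|\le l/2)>0$ for all small $\tau$. Proposition~\ref{prop:decoupling} then gives $\P^\beta(\cG)>0$.

Let $\mu=\frC(\nu)\in\cG$ and $\theta=\theta(\mu)$. Suppose that $t\notin O(\nu)$ and that $\gamma_\theta(t)$ minimizes $c(\cdot,y)-\phi_\theta$. By \eqref{eq:below}, which is an equality at $\gamma_\theta(t)$, this point also minimizes $c(\cdot,y)-\phi$. Combining \eqref{eq:T} with Proposition~\ref{prop:edge}, we obtain
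\begin{equation}\label{eq:mass}
\mu(\gamma_\theta(B))\ge\kappa\,|B\setminus O(\nu)|\qquad\text{for every compact }B\subset I.
\end{equation}
Thus $\mu$ dominates a positive multiple of the length measure on the compact set $\gamma_\theta(I\setminus O(\nu))$, which has positive length.
\end{proof}

\subsection{Non-closability of the energy}

The map $\mu\mapsto\theta(\mu)$ is Borel on $\cG$, and therefore so is the labelling $\ff(x,\mu)=\mathbf 1_{\Sigma(\mu)}(x)$. We let $K\subset\cG$ be the compact set given by Lemma~\ref{lm:TL} for this labelling and for $\P^\beta$. Within $K$, the Wasserstein distance controls the displacement of the whole arc.

\begin{proposition}\label{prop:lift}
Let $\mu_k\to\mu$ in $K$ and $h_k=W_2(\mu,\mu_k)$. Then $\|g_{\theta(\mu_k)}-g_{\theta(\mu)}\|_{C^1(I)}=O(h_k)$.
\end{proposition}

\begin{proof}
We write $\theta,\theta_k$ and $\Sigma,\Sigma_k$ for the parameters and the arcs of $\mu,\mu_k$, and we set $D_k=g_{\theta_k}-g_\theta$. Let $\eta_k$ be an optimal plan from $\mu$ to $\mu_k$. By the choice of $K$,
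\begin{equation}\label{eq:matched}
\eta_k\big(\Sigma\times(M\setminus\Sigma_k)\big)\to0.
\end{equation}
If $x=\gamma_\theta(t)$ and $x'=\gamma_{\theta_k}(t')$, then, since the functions $g_{\theta_k}$ are uniformly Lipschitz,
\begin{equation}\label{eq:pair}
|t-t'|+|D_k(t)|\le C\,\sfd(x,x').
\end{equation}
Let $J_k\subset I$ be a compact interval of length $l$ containing a maximum point of $|D_k|$. By \eqref{eq:bernstein} we have $|D_k|\ge\frac12\|D_k\|_\infty$ on $J_k$. By \eqref{eq:mass} we have $\mu(\gamma_\theta(J_k))\ge\kappa l/2$. In view of \eqref{eq:matched}, the set $\gamma_\theta(J_k)\times\Sigma_k$ has $\eta_k$-measure at least $\kappa l/4$ for large $k$. Integrating the square of \eqref{eq:pair} over this set gives
\[
\frac{\kappa l}{16}\|D_k\|_\infty^2\le Ch_k^2 .
\]
The $C^1$ bound follows from \eqref{eq:bernstein}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
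We know that $\P^\beta(K)>0$. By Lemma~\ref{lm:criterion}, it is enough to find, for given $\mu\in K$ and $\eps>0$, a function $V$ which satisfies \eqref{eq:thin}. We write $\theta=\theta(\mu)$ and $\Sigma=\Sigma(\mu)$, and we let $\bar\mu$ be the measure on $I$ defined by $\bar\mu(B)=\mu(\gamma_\theta(B))$.

\uline{Choice of $V$}. By \eqref{eq:mass}, the smooth maps $I\to\R^{d-1}$ supported in the interior of $I$ form an infinite dimensional subspace of $L^2(\bar\mu;\R^{d-1})$. The space $E_\theta$ of Lemma~\ref{lm:finite} is finite dimensional. So one of these maps, say $w$, satisfies
\begin{equation}\label{eq:orthogonal}
\int_I|w|^2\,\d\bar\mu>0,\qquad\int_Iw\cdot e\,\d\bar\mu=0\quad\text{for all }e\in E_\theta .
\end{equation}
Take $\chi\in C_c^\infty(\R^{d-1})$ equal to $1$ near the origin. For small $\rho>0$, the formula
\[
V_\rho(t,z)=\chi\Big(\frac{z-g_\theta(t)}\rho\Big)\;w(t)\cdot\big(z-g_\theta(t)\big),
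\]
extended by zero, defines a smooth function on $M$ which vanishes on $\Sigma$. Its gradient is bounded uniformly in $\rho$, and tends to zero pointwise outside $\Sigma$ as $\rho\to0$. On $\Sigma$ the gradient does not depend on $\rho$, and $\partial_zV_\rho=w$. By dominated convergence and \eqref{eq:orthogonal}, we can fix $\rho$ such that $V=V_\rho$ satisfies
\begin{equation}\label{eq:outside}
\Big(\int_{M\setminus\Sigma}|\nabla V|^2\,\d\mu\Big)^{1/2}<\eps\|\nabla V\|_{L^2(\mu)}.
\end{equation}

\uline{Estimate of the slope}. If $\mu$ is isolated in $K$, then \eqref{eq:thin} is clear. Otherwise, let $\mu_k\to\mu$ be a sequence in $K\setminus\{\mu\}$ along which the upper limit $|D_KF_V|(\mu)$ is a limit. We keep the notation of the previous proof. By Proposition~\ref{prop:lift} and Lemma~\ref{lm:finite}, we may assume that $D_k/h_k$ converges uniformly to some $e\in E_\theta$. We split the integral
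\[
\frac{F_V(\mu_k)-F_V(\mu)}{h_k}=\int_{M\times M}\frac{V(x')-V(x)}{h_k}\,\d\eta_k(x,x')
\]
into three parts.

On $(M\setminus\Sigma)\times M$ we use $|V(x')-V(x)|\le|\nabla V(x)|\,\sfd(x,x')+C\sfd(x,x')^2$. By the Cauchy--Schwarz inequality, this part is at most the left-hand side of \eqref{eq:outside} plus $Ch_k$ in absolute value.

On $\Sigma\times(M\setminus\Sigma_k)$, the Cauchy--Schwarz inequality gives the bound $\Lip(V)\,\eta_k(\Sigma\times(M\setminus\Sigma_k))^{1/2}$. It tends to zero by \eqref{eq:matched}.

On $\Sigma\times\Sigma_k$ we write $x=\gamma_\theta(t)$ and $x'=\gamma_{\theta_k}(t')$. Then $V(x)=0$, and $V(x')=w(t')\cdot D_k(t')$ for large $k$. The function $w\cdot e$ is Lipschitz, so by \eqref{eq:pair} and \eqref{eq:matched} this part equals
\[
\int_{\Sigma\times\Sigma_k}w(t')\cdot e(t')\,\d\eta_k+o(1)
=\int_{\Sigma\times\Sigma_k}w(t)\cdot e(t)\,\d\eta_k+o(1)
=\int_Iw\cdot e\,\d\bar\mu+o(1).
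\]
The last integral vanishes by \eqref{eq:orthogonal}.

Altogether, $|D_KF_V|(\mu)$ is at most the left-hand side of \eqref{eq:outside}. This proves \eqref{eq:thin}, and the theorem.
\end{proof}

\section{Conjugation regularity}\label{sec:regular}

In this last section $M$ is an arbitrary closed manifold. In \cite{St11,St24}, conjugation regularity of Euclidean convex sets and of tori is derived from the convexity of the cells. In general, it is enough to find a supporting half-space at almost every boundary point.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:regular}}]
Let $(\phi,\psi)$ be potentials of $\nu$, and consider the closed set
\[
Z=\{x\in M:\phi(x)+\psi(y)=c(x,y)\}.
\]
At a differentiability point $x$ of $\phi$, we have $x\in Z$ if and only if $S(x)=y$. Hence $\mm(Z)=\nu(\{y\})$.

\uline{The boundary of $Z$ is negligible}. Let $x\in\partial Z\setminus\Cut(y)$ be a differentiability point of $\phi$. Choose $x_k\notin Z$ converging to $x$, and $y_k$ with $\phi(x_k)+\psi(y_k)=c(x_k,y_k)$. Then $y_k\ne y$. Moreover $y_k\to y$, because $y$ is the only minimizer of $c(x,\cdot)-\psi$. For every $x'\in Z$,
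\[
c(x',y_k)-c(x',y)\ge\psi(y_k)-\psi(y)>c(x_k,y_k)-c(x_k,y).
\]
Write $y_k=\exp_y(r_ke_k)$ with $r_k=\sfd(y,y_k)$, and extract a subsequence along which the unit vectors $e_k$ converge to some $e$. Dividing by $r_k$ and passing to the limit, we find
\[
\langle\exp_y^{-1}x',e\rangle\le\langle\exp_y^{-1}x,e\rangle\qquad\text{for all }x'\in Z\setminus\Cut(y).
\]
So $x$ is not a density point of $Z$. But almost every point of $Z$ is a density point, is a differentiability point of $\phi$, and lies outside $\Cut(y)$. Therefore $\mm(\partial Z)=0$.

\uline{The open set}. Let $U$ be the interior of $Z$ with $\Cut(y)$ removed. It is open and $\mm(U)=\nu(\{y\})$. On $U$ the potential $\phi=c(\cdot,y)-\psi(y)$ is smooth. Hence, for $x\in U$, the point $y=S(x)$ is the only minimizer of $c(x,\cdot)-\psi$. In particular $T(y')\in U$ forces $y'=y$, so that $\frC(\nu)(U)=0$.

\uline{The samples of $\P^\beta$}. This step is the argument of \cite[Section 2.5]{St24}. A sample $\nu$ of $\Q^\beta$ is almost surely purely atomic, with full support. Let $\mu=\frC(\nu)$. The open sets associated with the atoms of $\nu$ are disjoint, have total volume $1$, and are not charged by $\mu$. The support of $\mu$ is thus negligible. If $\mu$ had an atom, then $\nu=\frC(\mu)$ would vanish on a non-empty open set, which is impossible.
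\end{proof}

\end{document}
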